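\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unobstructed multi-cones and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

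\begin{abstract}
The invariant Hilbert scheme is known to be smooth at the multi-cone attached to a saturated monoid of dominant weights. We remove the equivariance from this statement: the multi-cone is unobstructed as an abstract variety, unless the lattice of the monoid contains certain explicit weights related to rational normal scrolls. Such weights can produce arbitrary singularities. The main step is the vanishing of the whole obstruction space $T^2$ for the multi-cone over the colors of any spherical variety. It follows that $T^2$ vanishes for the Cox rings of all spherical varieties, and that a $\Q$-Gorenstein affine spherical variety is unobstructed if it is smooth in codimension two and $\Q$-factorial in codimension three.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex connected reductive group $G$. A finitely generated monoid $\Gamma$ of dominant weights defines an affine multi-cone $X_0$ over a flag variety, and every affine spherical variety with weight monoid $\Gamma$ degenerates to $X_0$. The $G$-equivariant deformations of $X_0$ are governed by an \textsl{invariant Hilbert scheme} in the sense of Alexeev and Brion~\cite{AB}.

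For $\Gamma$ free and saturated, Jansou~\cite{Ja} and Bravi and Cupit-Foutou~\cite{BC} showed that this scheme is smooth, using classifications of wonderful varieties. The main theorem of Cupit-Foutou's paper~\cite{Cu1} obtains the smoothness by deformation theory, through the $G$-invariant part of the obstruction space $T^2(X_0)$. That approach was carried over to the colors of all spherically closed spherical systems in~\cite{Cu2}. Avdeev and Cupit-Foutou~\cite{AC1,AC2} later gave a smoothness criterion for all normal monoids, which covers the saturated monoids that are not free.

These results only concern deformations to which the action of $G$ extends. The whole space $T^1(X_0)$ is often infinite dimensional. For $\Gamma$ of rank one, Jansou~\cite{Ja} computed it and found two families with non-invariant deformations. The cones over rational normal curves are obstructed from degree $4$ on, by Pinkham~\cite{Pi}. The cones over $\PP^1\times\PP^n$ in bidegree $(m,1)$ are unobstructed. For cones over ordinary and isotropic Grassmannians, vanishing theorems for $T^i$ are due to Svanes and to Christophersen and Ilten; \textsl{see}~\cite{CI}.

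Here we treat all deformations, in any rank. We prove that the whole of $T^2(X_0)$ vanishes when the defining weights are those of the colors of a spherical variety (Theorem~\ref{vanishing}). For any saturated monoid, free or not, we show that obstructions require explicit \textsl{scrollar} weights, modelled on the two families above. If there is no such weight, every affine spherical variety with weight monoid $\Gamma$ is unobstructed (Theorem~\ref{smoothness}). The deformations left over by our argument contain no $G$-invariants, so the theorem of~\cite{Cu1} and its extension to non-free saturated monoids are special cases. The exception cannot be removed: scrollar weights give rise to every singularity type defined over $\Z$ (Proposition~\ref{murphy}).

Two consequences need no saturation hypothesis. Cox rings of spherical varieties and locally factorial spherical varieties have $T^2=0$ (Theorem~\ref{cox}). A $\Q$-Gorenstein affine spherical variety which is smooth in codimension $2$ and $\Q$-factorial in codimension $3$ is unobstructed (Theorem~\ref{gorenstein}), and none of these three hypotheses can be dropped. In the toric case they imply rigidity, by a theorem of Altmann~\cite{Al1}. Our proofs do not use Luna's conjecture.

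\bigbreak
\noindent\textbf{Main notation.}
We work over $\C$. After a finite covering, $G=G'\times T_0$ with $G'$ semisimple and simply connected and $T_0$ a torus. We fix a Borel subgroup $B=TU$, with simple roots $S$ and dominant weights $\Lambda^+$. The fundamental weights of $G'$ are the $\omega_\alpha$, and $\chi_\alpha=\langle\chi,\alpha^\vee\rangle$ for a weight $\chi$. For $I\subset S$, let $P_I$ be the corresponding parabolic subgroup containing the Borel subgroup opposite to $B$. A character $\chi$ of $P_I$ defines a line bundle $L^\chi$ on $G/P_I$. If $\chi$ is dominant, its sections form the simple module $V(\chi)$. Tangent sheaves are denoted by $\Theta$, and tensor signs between bundles are often omitted.

\section{Invariant Hilbert schemes}

\subsection{Definitions and setting}

Let $\underline\lambda=(\lambda_1,\ldots,\lambda_s)$ be a list of dominant weights, in which zeros and repetitions are allowed. Let $S^p$ be the set of simple roots orthogonal to all of them, and $Z=G/P_{S^p}$. For $a\in\Z^s$ put $\lambda(a)=\sum a_i\lambda_i$ and $L^a=L^{\lambda(a)}$. The \textsl{multi-cone} of $\underline\lambda$ is the spectrum of
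$$
A(\underline\lambda)=\bigoplus_{a\in\N^s}H^0(Z,L^a).
$$
We call $\alpha\in S\setminus S^p$ \textsl{ruling} if it is orthogonal to $S^p$, that is, if $Z\to G/P_{S^p\cup\{\alpha\}}$ is a $\PP^1$-bundle. We say that $\alpha$ \textsl{occurs} in $\lambda$ if $\lambda_\alpha\neq0$.

\begin{definition}
The list $\underline\lambda$ is \textsl{of color type} if at most one simple root occurs in both of any two members, and each member is of one of the following kinds:
\begin{itemize}
\item[(a)] a sum, possibly empty, of distinct $\omega_\alpha$, where each $\alpha$ is ruling and occurs in exactly one other member;
\item[(b)] $\omega_\alpha$, where $\alpha$ occurs in no other member;
\item[(c)] $\omega_\alpha+\omega_{\alpha'}$, where $\alpha,\alpha'$ are ruling, are equal or orthogonal, and occur in no other member.
\end{itemize}
\end{definition}

Now let $\Gamma\subset\Lambda^+$ be a \textsl{saturated} monoid, meaning that $\Gamma=\Xi\cap\Lambda^+$ for the lattice $\Xi=\Z\Gamma$. Define $S^p$, $Z$ and ruling roots as above, and set
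$$
A_\Gamma=\bigoplus_{\lambda\in\Gamma}H^0(Z,L^\lambda),\qquad X_0=\Spec A_\Gamma,\qquad\mathbb T=\Hom(\Xi,\C^*).
$$
The group $G\times\mathbb T$ acts on $X_0$. When $\Gamma$ is free, $X_0$ is the variety studied in~\cite{Cu1}, up to replacing weights by their duals.

For $\mu\in\Xi$, let $I(\mu)=\{\alpha\in S:\mu_\alpha<0\}$, and let $F_\mu$ be the fibre of $Z\to G/P_{S^p\cup I(\mu)}$ over the base point. The bundle $L^{-\mu}$ is ample on $F_\mu$.

\begin{definition}\label{scrollar}
A weight $\mu\in\Xi$ is \textsl{scrollar} in the following two cases.
\begin{itemize}
\item[(1)] $I(\mu)=\{\alpha\}$, $F_\mu=\PP^1$, $\mu_\alpha=-m$ with $m\geq3$, and $\alpha^\vee(\Xi)=m\Z$.
\item[(2)] $I(\mu)=\{\alpha,\delta\}$, $F_\mu=\PP^1\times\PP^n$ with factors corresponding to $\alpha$ and $\delta$, and $(\mu_\alpha,\mu_\delta)=(-m,-1)$ with $m\geq2$. Moreover, every $\lambda\in\Gamma$ with $\lambda_\delta>0$ has $\lambda_\alpha\geq m-1$.
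\end{itemize}
\end{definition}

\begin{remark}
There is no scrollar weight if there is no ruling root. Suppose next that $\Gamma$ is free, with basis $(\lambda_i)$. Then a scrollar weight requires some $\lambda_i$ to have a coefficient $\geq3$ at a ruling root, or a coefficient $2$ at a ruling root and another coefficient $1$.

Indeed, each facet of $\Gamma$ is cut out by a simple coroot, so each $\lambda_i$ has a private root, which occurs in no other $\lambda_j$. If $\mu=\sum a_j\lambda_j$ is scrollar, some $a_i$ is negative, and the private roots of $\lambda_i$ lie in $I(\mu)$. In case (1) this gives $(\lambda_i)_\alpha=m$. In case (2), if $\alpha$ is private to $\lambda_i$ then so is $\delta$, by the last condition. Hence $\delta$ is always private to $\lambda_i$. So $a_i=-1$ is the only negative coefficient, $(\lambda_i)_\delta=1$ and $(\lambda_i)_\alpha\geq m$.
\end{remark}

\subsection{Tangent spaces and descent}\label{general}

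For $X=\Spec A$ of finite type, write $T^n(X)=T^n(A)=\Ext^n_A(\LL_A,A)$, where $\LL_A$ is the cotangent complex. We call $X$ \textsl{unobstructed} if its deformation functor on local Artin algebras is smooth.

Let a reductive group $K$ act on $X$. The functor $\Def_X^K$ of equivariant deformations has tangent space $T^1(A)^K$. Its obstructions are the usual ones, and they lie in $T^2(A)^K$; \textsl{see}~\cite{Ri}. So $\Def^K_X$ is smooth if $X$ is unobstructed. Suppose that the $K$-module $A$ has finite multiplicities and that $X$ is equivariantly embedded as a closed subscheme of a $K$-module $V$. Then $X$ is a point of an invariant Hilbert scheme $\Hilb^K(V)$ \cite{AB,Br3}. Since $K$-linear maps from $V^*$ lift along surjections, this point is smooth if and only if $\Def^K_X$ is smooth.

We need three lemmas of a standard nature. For the use of torsors and Cox rings in deformation theory, \textsl{see}~\cite{Sc,CK}.

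\begin{lemma}\label{tangent}
Let $O\subset\Spec A$ be a smooth open subset with $\cO(O)=A$. Restriction identifies $T^1(A)$ with the space of $\xi\in H^1(O,\Theta_O)$ such that $\xi(f)=0$ in $H^1(O,\cO)$ for all $f\in A$.
\end{lemma}

\begin{proof}
This is the exact sequence of low degree terms of the spectral sequence $\Ext^p_A(\LL_A,H^q(O,\cO))\Rightarrow H^{p+q}(O,\Theta_O)$.
\end{proof}

\begin{lemma}\label{descent}
Let a reductive group $\tilde K$ act on an algebra $R$ with $T^2(R)=0$. Let $H\subset\tilde K$ be a normal diagonalizable subgroup and $K=\tilde K/H$. If $T^1(R)^{\tilde K}\to T^1(R^H)^K$ is onto, then $\Def^K_{R^H}$ is smooth.
\end{lemma}

\begin{proof}
Taking $H$-invariants defines a morphism $\Def_R^{\tilde K}\to\Def^K_{R^H}$ with smooth source. Along a small extension, two liftings of a deformation of $R^H$ differ by a tangent vector, and this vector comes from the source. So the morphism is smooth. It is therefore surjective, and its target is smooth.
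\end{proof}

Filter a finitely generated $G$-algebra $R$ by placing the isotypic component of type $\lambda$ in degree $\langle\lambda,2\rho^\vee\rangle\geq0$, where $2\rho^\vee$ is the sum of the positive coroots. By~\cite{Po}, $\gr R$ is finitely generated and equals $\bigoplus_\lambda R^U_\lambda\otimes V(\lambda)$ with the Cartan product.

\begin{lemma}\label{rees}
Suppose that $T^2(\gr R)=0$. Then $T^2(R)=0$. Suppose moreover that a diagonalizable group $H$ acts on $R$, commuting with $G$, and that $T^1(\gr R)^H\to T^1(\gr R^H)$ is onto. Then $T^1(R)^H\to T^1(R^H)$ is onto.
\end{lemma}

\begin{proof}
The Rees algebra $\mathcal R$ is flat over $\C[t]$, with $\mathcal R/t=\gr R$ and $\mathcal R[t^{-1}]=R[t^{\pm1}]$. Let $M^n$ and $N^n$ be the modules $T^n$ of $\mathcal R$ and $\mathcal R^H$ relative to $\C[t]$. They are graded and bounded below. We have exact sequences
$$
M^n\xrightarrow{\,t\,}M^n\to T^n(\gr R)\to M^{n+1},
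$$
and similarly for $N^n$. Thus $M^2=tM^2$, so $M^2=0$, and $M^1\to T^1(\gr R)$ is onto. As $N^1/tN^1$ embeds in $T^1(\gr R^H)$, the map $(M^1)^H\to N^1$ is onto modulo $t$, hence onto. Now invert $t$.
\end{proof}

\subsection{Obstruction space and smoothness}

The next two theorems are proved in Section~\ref{Proofs}.

\begin{theorem}\label{vanishing}
If $\underline\lambda$ is of color type, then $T^2(A(\underline\lambda))=0$.
\end{theorem}

\begin{theorem}\label{smoothness}
Let $\Gamma$ be a saturated monoid, not necessarily free.
\begin{itemize}
\item[(i)] There is a quotient $G\times\mathbb T$-module $\mathcal S$ of $T^1(X_0)$, concentrated in scrollar degrees, such that $\mathcal S^{G'}=0$ and such that $\Def^K_{X_0}$ is smooth for every reductive subgroup $K\subset G\times\mathbb T$ with $\mathcal S^K=0$.
\item[(ii)] If there is no scrollar weight, then every affine spherical $G$-variety with weight monoid $\Gamma$, in particular $X_0$, is unobstructed.
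\end{itemize}
\end{theorem}

The case $K=G$ of (i), for $\Gamma$ free, is the main theorem of~\cite{Cu1}. By Section~\ref{general}, part (ii) lets us replace $G$ by any group.

\begin{corollary}
Let $X$ be an affine spherical variety whose weight monoid is saturated and has no scrollar weight. Let any reductive group $K$ act on $X$ with finite multiplicities. Then $\Hilb^K(V)$ is smooth at $X$, for every $K$-equivariant closed embedding of $X$ in a module $V$.
\end{corollary}

\section{Spherical varieties}

\subsection{Colors}\label{colors}

Let $Y$ be a spherical $G$-variety, $Y^0$ its smooth locus, $\Xi$ its weight lattice and $\mathcal D$ its set of $B$-stable prime divisors. Choose rational $B$-eigenfunctions $f_\chi$, $\chi\in\Xi$, multiplicatively. Each $D\in\mathcal D$ defines a linear form $v_D:\chi\mapsto\mathrm{ord}_Df_\chi$. The variety $Y$ is Cohen--Macaulay, and $\mathcal D$ generates its class group. Choose a $G$-linearization of each $\cO_{Y^0}(D)$, and let $\lambda_D$ be the weight under $B\cap G'$ of the canonical section $s_D$.

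We use the following results of Luna and Foschi; \textsl{see} \cite{Lu1}, \cite[\S\S1.4, 3.2]{Lu2} and \cite[\S30.10]{Ti}. A simple root $\alpha$ moves at most two colors, and if it moves none then it is orthogonal to $\Xi$.
\begin{itemize}
\item[-] The root $\alpha$ moves two colors $D^\pm$ exactly when it is a spherical root. Then $v_{D^\pm}(\alpha)=1$ and $v_{D^+}+v_{D^-}=\alpha^\vee$ on $\Xi$. Such colors are moved only by roots of this type.
\item[-] If $2\alpha$ is a spherical root, then the color $D$ moved by $\alpha$ is moved by no other root, $v_D=\alpha^\vee/2$, and $\lambda_D=2\omega_\alpha$.
\item[-] In the other cases a color $D$ moved by $\alpha$ has $v_D=\alpha^\vee$. If $\alpha'\neq\alpha$ also moves $D$, then $\alpha\perp\alpha'$ and $\alpha+\alpha'\in\Xi$.
\end{itemize}
Outside the second case, $\lambda_D$ is the sum of the $\omega_\alpha$ over the roots that move $D$.

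It follows that \textit{the list $(\lambda_D)_{D\in\mathcal D}$ is of color type}. Indeed, $\Xi$ is orthogonal to $S^p$, which gives the ruling conditions. Two distinct roots $\alpha,\alpha'$ cannot move the same two colors, since $\langle\alpha',\alpha^\vee\rangle\neq2$. In the last case no third root $\alpha''$ moves $D$, since $v_D(\alpha+\alpha')$ would then equal both $2$ and $0$.

\subsection{Cox rings}

Put
$$
R=\bigoplus_{a\in\Z^{\mathcal D}}H^0\bigl(Y^0,\cO(\textstyle\sum a_DD)\bigr)\subset\C(Y)[s_D^{\pm1}].
$$
The elements $u_\chi=f_\chi\prod s_D^{-v_D(\chi)}$ are units of $R$, hence $G'$-invariant. The homogeneous $B$-eigenvectors of $R$ are the multiples of the $u_\chi s^a$ with $a\geq0$. So $R^U=\C[\Xi][s_D:D\in\mathcal D]$; compare~\cite{Br2}. Thus $R$ is generated by the $u_\chi$ and the $G$-translates of the $s_D$, and
\begin{equation}\label{grR}
\gr R=\C[\Xi]\otimes A\bigl((\lambda_D)_{D\in\mathcal D}\bigr).
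\end{equation}
When $Y$ has only constant units, its \textsl{Cox ring} is $R/(u_\chi-1:\chi\in\Xi)$.

Let $Y^1\supset Y^0$ be an open subset of $Y$ on which all $D\in\mathcal D$ are Cartier. These divisors define a $(\C^*)^{\mathcal D}$-torsor $\hat Y^1\to Y^1$ with ring of functions $R$. The complement of an affine open subset of $Y^1$ is the zero set of some homogeneous $f\in R$, and the preimage of that open subset is $\Spec R_f$. Hence $\hat Y^1$ is open in $\Spec R$.

\begin{theorem}\label{cox}
Let $Y$ be any spherical variety. Then $T^2(R)=0$. If $Y$ has only constant units, its Cox ring has $T^2=0$. If $Y$ is locally factorial, every affine open subset of $Y$ has $T^2=0$.
\end{theorem}

\begin{proof}
The first claim follows from~\eqref{grR}, Theorem~\ref{vanishing} and Lemma~\ref{rees}. So does the second, since the graded algebra of the Cox ring, as a $G'$-algebra, is $A((\lambda_D))$. For the third, take $Y^1=Y$. The torsor $\hat Y^1$ is open in $\Spec R$, and it is locally the product of $Y$ with a torus.
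\end{proof}

\subsection{$\Q$-Gorenstein varieties}

\begin{theorem}\label{gorenstein}
Let $Y$ be a $\Q$-Gorenstein affine spherical variety which is smooth in codimension $2$ and $\Q$-factorial in codimension $3$. Then $Y$ is unobstructed.
\end{theorem}

In particular, $\Q$-factorial terminal spherical singularities are unobstructed. We begin with a lemma.

\begin{lemma}\label{CM}
If $Y$ is affine, spherical and $\Q$-Gorenstein, then $\cO_Y(D)$ is Cohen--Macaulay for every $D\in\mathcal D$.
\end{lemma}

\begin{proof}
We apply Koll\'ar's theorem \cite[Theorem~2]{Ko}: if $(Y,\Delta)$ is dlt, and an integral divisor $N$ is $\Q$-linearly equivalent to a $\Q$-divisor $\Delta'$ with $0\leq\Delta'\leq\Delta$, then $\cO_Y(-N)$ is Cohen--Macaulay.

Let $Y'\to Y$ be a toroidal resolution. Its $G$-stable prime divisors have simple normal crossings, and its colors are base point free. By \cite[\S4]{Br1} and \cite[\S3.6]{Lu1}, we have $-K_{Y'}\sim\sum m_EE$, the sum being over the $B$-stable prime divisors. Here $m_E=1$ if $E$ is $G$-stable or is a color of one of the first two types in Section~\ref{colors}, and $m_E\geq2$ otherwise.

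The invariant valuations that are nonnegative on $\C[Y]$ form a strictly convex polyhedral cone $\mathcal C\subset\Hom(\Xi,\Q)$. The $v_E$ with $E$ $G$-stable span distinct rays in $\mathcal C$. We choose $\chi\in\Xi$ as follows.
\begin{itemize}
\item[-] If $D$ is $G$-stable, then $v_D$ spans an extremal ray of $\mathcal C$ \cite[\S15.1]{Ti}. Take $\chi$ zero on this ray and positive on the rest of $\mathcal C$.
\item[-] If $D$ is a color with $m_D=1$, then $v_D$ is positive on a spherical root, so $v_D\notin\mathcal C$. Take $\chi$ positive on $\mathcal C\setminus\{0\}$ with $v_D(\chi)<0$.
\item[-] If $m_D\geq2$, take any $\chi$ positive on $\mathcal C\setminus\{0\}$.
\end{itemize}
For small rational $\varepsilon>0$, the numbers $c_E=m_E-\varepsilon v_E(\chi)$ are positive and $\sum c_EE\sim_\Q-K_{Y'}$. We have $c_D\geq1$, with equality if $D$ is $G$-stable, and $c_E<1$ for all $G$-stable $E\neq D$.

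In $\sum c_EE$, replace each color $E$ by $1/n$ times a general member of a base point free subsystem of $|nE|$, with $n$ large. The result has simple normal crossings. Its coefficients are less than $1$, except that of $D$ when $D$ is $G$-stable. So its image $\Delta$ in $Y$ satisfies $K_Y+\Delta\sim_\Q0$, and $(Y,\Delta)$ is plt, hence dlt. Since $c_D\geq1$, there is $\Delta''\sim_\Q D$ with $0\leq\Delta''\leq\Delta$. Then $\Delta'=\Delta-\Delta''\sim_\Q-K_Y-D$, which is locally $\Q$-linearly equivalent to $-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gorenstein}]
Let $H=(\C^*)^{\mathcal D}$, so that $R^H=\C[Y]$. By Theorem~\ref{cox} and Lemma~\ref{descent}, it suffices to show that $T^1(R)^H\to T^1(Y)$ is onto. The invariant vector fields on the torsor $\hat Y^0$ form the Atiyah extension
$$
0\to\cO_{Y^0}^{\mathcal D}\to\cE\to\Theta_{Y^0}\to0 .
$$
The singular locus of $Y$ has codimension at least $3$. By Lemma~\ref{CM}, $H^1(Y^0,\cO)$ and all the $H^1(Y^0,\cO(D))$ vanish. So every $\xi\in H^1(Y^0,\cE)$ kills the generators of $R$. Lemma~\ref{tangent} now gives $T^1(R)^H=H^1(Y^0,\cE)$ and $T^1(Y)=H^1(Y^0,\Theta)$.

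It remains to see that the connecting map $H^1(Y^0,\Theta)\to H^2(Y^0,\cO)^{\mathcal D}$ is zero. As $Y$ is Cohen--Macaulay, the module $H^2(Y^0,\cO)=H^3_{Y\setminus Y^0}(\cO_Y)$ embeds in the product of its localizations at the points of codimension $3$. Near such a point each $D$ has a principal multiple. So the Atiyah extension splits over the smooth part of a neighborhood, and the localized connecting map vanishes.
\end{proof}

\section{Obstructed multi-cones}

One could hope that $X_0$ is unobstructed for every saturated monoid. This fails for both kinds of scrollar weights. Let $C_m$ be the cone over the rational normal curve of degree $m$.

\begin{proposition}\label{pinkham}
If $\Gamma$ has a scrollar weight of type {\rm(1)} with $m\geq4$, then $X_0$ is obstructed.
\end{proposition}

\begin{proof}
Let $\mu$ be this weight and let $\lambda\in\Gamma$ be ample on $Z$. Then $m\lambda+\lambda_\alpha\mu\in\Gamma$ is ample on $G/P_{S^p\cup\{\alpha\}}$. Let $f\in A_\Gamma$ be a highest weight vector of this weight. We have $Z_f\cong\mathbb A^d\times\PP^1$, whence $(X_0)_f\cong Y\times C_m$. Here $Y$ is the product of $\mathbb A^d$ with a torus, and $f$ is a unit on $Y$.

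By~\cite[\S8]{Pi}, some $\xi\in T^1(C_m)$ does not extend to second order. For large $n$ the class $f^n\xi$ comes from $T^1(X_0)$. A second order extension of that class would induce one of $f(y)^n\xi$ on the complete intersection $\{y\}\times C_m$, which is impossible.
\end{proof}

Following Vakil~\cite{Va}, a \textsl{singularity type} is a class of pointed schemes for the equivalence relation generated by smooth morphisms.

\begin{proposition}\label{murphy}
Fix the singularity type of a complex point of a scheme of finite type defined over $\Z$. There are a group $G$, a free saturated monoid whose multi-cone $X_0\subset V$ has an isolated singularity, and a reductive subgroup $K\subset G\times\mathbb T$, such that this type appears in every neighborhood of $X_0$ in $\Hilb^K(V)$.
\end{proposition}

\begin{proof}
Let $G_0=\mathrm{SL}_2^k$, with simple roots $\alpha_1,\ldots,\alpha_k$ and flag variety $Z_0$. Let $E=\bigoplus E_\kappa$ be a vector space graded by regular dominant weights of $G_0$, with $2\leq\dim E<\infty$. Let $\mathrm{Rep}$ be the scheme of $k$-tuples of commuting endomorphisms of $E$ of degrees $-\alpha_1,\ldots,-\alpha_k$. These tuples are the extensions of the torus action on $E$ to the negative Borel subgroup. So $\mathrm{Rep}$ carries a family $\mathcal W$ of homogeneous bundles on $Z_0$, filtered by the $E_\kappa\otimes L^\kappa$.

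The group $K=G_0\times\mathrm{SL}_2\times\C^*$ acts on the relative spectrum $\mathcal Y$ of $\Sym(\mathcal W\otimes\C^2)$. The filtration shows that $\cO(\mathcal Y)$ is flat over $\mathrm{Rep}$, commutes with base change and is generated in degree one. Its fibre at $0$ is the algebra of a multi-cone $X_0\subset V$ for $G=G_0\times\prod\mathrm{SL}(E_\kappa\otimes\C^2)$. The defining weights are the sums of $\kappa$ and the first fundamental weight of the factor indexed by $\kappa$. They span a free saturated monoid.

The map $\mathcal Y_0\to X_0$ contracts the zero section to the vertex and is an isomorphism elsewhere. Both varieties have depth at least $3$ along these loci. So both have the same equivariant deformations as their common open subset; \textsl{see}~\cite{Sc}. A $K$-equivariant deformation of $\mathcal Y_0$ is given by a sheaf of graded algebras. Its degree zero part is an equivariant deformation of $Z_0$, which is canonically trivial because $H^1(\Theta_{Z_0})=0=H^0(\Theta_{Z_0})^{G_0}$. The sheaf is thus $\Sym(\mathcal W'\otimes\C^2)$, for a deformation $\mathcal W'$ of the homogeneous bundle $\mathcal W_0$. A choice of weight bases turns $\mathcal W'$ into a point of $\mathrm{Rep}$, and such bases lift along surjections of Artin rings. Hence our family is versal at $0$.

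Trivialize the degree one part of $\cO(\mathcal Y)$ equivariantly near $0$. We obtain a morphism $\mathrm{Rep}\times\mathrm{GL}(V)^K\to\Hilb^K(V)$ which is defined and smooth near $(0,1)$. Since $\mathrm{Rep}$ is a cone, each of its singularity types appears in every neighborhood of $X_0$.

By the Mn\"ev--Sturmfels theorem \cite[\S3]{Va}, the given type appears on a scheme of configurations of points and lines in $\PP^2$ with prescribed incidences and non-incidences. Index the factors of $G_0$ by the points $a$ and the lines $b$. For $\kappa$ very dominant, take
$$
E_\kappa=\C^3,\qquad E_{\kappa+\alpha_a}=E_{\kappa-\alpha_b}=\C,
$$
together with $E_{\kappa+\alpha_a-\alpha_b}=\C$ for each non-incident pair $(a,b)$. A point of $\mathrm{Rep}$ consists of vectors $p_a$, covectors $\ell_b$, and scalars $u_{ab},v_{ab}$ for the non-incident pairs. The equations are $\ell_b(p_a)=0$ for incident pairs and $\ell_b(p_a)=u_{ab}v_{ab}$ for the others. So an open subset of $\mathrm{Rep}$ is a torus bundle over the configuration scheme.
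\end{proof}

\begin{remark}
Each hypothesis of Theorem~\ref{gorenstein} is needed. The cone $C_4$ is obstructed, and it fails only to be smooth in codimension $2$. The cone over the del Pezzo surface of degree $6$ is obstructed~\cite{Al2}, and it fails only to be $\Q$-factorial in codimension $3$. The varieties of Proposition~\ref{murphy} are smooth in codimension $3$.

On the other hand, a scrollar weight does not always cause an obstruction, as Jansou's cones over $\PP^1\times\PP^n$ show. We do not determine exactly which monoids with scrollar weights are obstructed.
\end{remark}

\section{Proofs}\label{Proofs}

\subsection{Auxiliary lemmas}

We use Bott's theorem in the following form. An irreducible homogeneous bundle on $G/P_I$ with highest weight $\chi$ has $H^0\neq0$ only if $\chi$ is dominant. It has $H^1\neq0$ only if
$$
\chi=\nu-(\nu_\alpha+1)\alpha\qquad\text{with $\nu\in\Lambda^+$ and $\alpha\in S\setminus I$.}
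$$
It has no higher cohomology if all $\chi_\alpha\geq-1$. Recall also that the inverse of an ample line bundle has cohomology only in top degree.

\begin{lemma}\label{line}
If $H^1(G/P_I,L^\chi)\neq0$, then $\chi_\alpha\leq-2$ for some $\alpha\notin I$ orthogonal to $I$.
\end{lemma}

\begin{proof}
The formula above gives $\chi_\alpha\leq-2$, and $\chi_\delta>0$ for every neighbor $\delta$ of $\alpha$. So no neighbor lies in $I$.
\end{proof}

\begin{lemma}\label{roots}
In an irreducible root system, let $\beta$ be a root, and let $\lambda$ be a dominant weight in which at least two simple roots occur. Suppose that $\beta-\lambda$ is dominant, or that $\beta-\lambda=\nu-(\nu_\alpha+1)\alpha$ with $\nu$ dominant and $\lambda_\alpha>0$. Then the type is $\mathsf A_n$ and $\lambda=\omega_1+\omega_n$. Moreover $\beta=\lambda$ in the first case, and $\beta=\lambda-\alpha$ in the second.
\end{lemma}

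\begin{proof}
A dominant root is a fundamental weight, except for $\omega_1+\omega_n$ in type $\mathsf A_n$ and $2\omega_1$ in type $\mathsf C_n$, $n\geq2$. This settles the first case.

In the second case $s_\alpha\beta=\lambda+\nu-(\lambda_\alpha-1)\alpha$. One of $\beta$ and $s_\alpha\beta$ is nonnegative on $\alpha^\vee$. It is then a dominant root
$$
\theta=\lambda+\nu-k\alpha,\qquad k\geq0 .
$$
If $k=0$, the first case gives $\lambda=\omega_1+\omega_n$ and $\nu=0$, as claimed. If $k\geq1$, then
$$
2\geq\sum_{\delta\neq\alpha}\theta_\delta\geq1+\sum_{\delta\neq\alpha}|\langle\alpha,\delta^\vee\rangle|\geq2 .
$$
So $\theta$ is not fundamental, $\theta_\alpha=0$, and $\alpha$ has a single neighbor $\delta$, with $\langle\alpha,\delta^\vee\rangle=-1$ and $\theta_\delta>0$. In type $\mathsf A_n$ this is impossible, as both end nodes occur in $\theta$. In type $\mathsf C_n$ it forces $\delta=\alpha_1$, $\alpha=\alpha_2$ and $n=2$; but then $\langle\alpha,\delta^\vee\rangle=-2$.
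\end{proof}

The last step of the next proof is Gulliksen's argument; \textsl{see} \cite[Proposition~1.4.9]{GL}.

\begin{lemma}\label{koszul}
For any list $\underline\lambda$ and any $q\leq2$, the module $T^q(A(\underline\lambda))$ vanishes in total degrees $\leq-3$.
\end{lemma}

\begin{proof}
With the total grading, $A=A(\underline\lambda)$ is a Koszul algebra (Inamdar--Mehta, Bezrukavnikov; \textsl{see} \cite[\S3.5]{BK}). Let $\mathsf P=\Sym A_1$, and let $\mathsf P[\mathbf y]\to A$ be the minimal model, a free differential graded algebra resolving $A$. The Koszul property implies that the variables of homological degree $n$ have internal degree $n+1$; \textsl{see}~\cite[\S3]{ACI}. Since $T^q(A)=H^q(\mathrm{Der}(\mathsf P[\mathbf y],A))$, this module vanishes in degrees below $-q-1$.

There remains $q=2$ in degree $-3$. A nonzero cocycle of this degree sends some variable $y$ of homological degree $2$ to a nonzero scalar, say $1$. As $\mathsf P[\mathbf y]\to A$ is a surjective quasi-isomorphism, the cocycle lifts to a homogeneous $\mathsf P$-linear derivation $\partial$ of $\mathsf P[\mathbf y]$ commuting with the differential. For degree reasons $\partial y=1$, and $y$ is a cycle in $\mathsf P[\mathbf y]\otimes_{\mathsf P}\C$. Since $\partial^n(y^n)=n!$, the cycle $y^n$ is not a boundary there. So $\mathrm{Tor}^{\mathsf P}_{2n}(A,\C)\neq0$ for all $n$, contradicting the syzygy theorem.
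\end{proof}

Let $A=A(\underline\lambda)$, and let $\Omega\subset\Spec A$ be open and stable under $(\C^*)^s$. Call $a\in\Z^s$ \textsl{good for $\Omega$} if $H^0(\Omega,\cO)_a=A_a$ and $H^i(\Omega,\cO)_a=0$ for $i>0$. The following comparison is in the spirit of \cite{CK} and~\cite{Te}.

\begin{lemma}\label{restrict}
Let $\LL$ be a bounded above complex of finitely generated graded free $A$-modules. If $\mu+b$ is good for $\Omega$ whenever $b$ is the degree of a generator, then $\Ext^n_A(\LL,A)_\mu=\Ext^n_\Omega(\LL|_\Omega,\cO)_\mu$ for all $n$.
\end{lemma}

\begin{proof}
Let $\check C$ be the \v Cech complex of a finite cover of $\Omega$ by stable affine open subsets. For each term $\LL_i$, the map $\Hom(\LL_i,A)_\mu\to\Hom(\LL_i,\check C)_\mu$ is a quasi-isomorphism. Now pass to total complexes.
\end{proof}

\subsection{Proof of Theorem~\ref{vanishing}}

Put $A=A(\underline\lambda)$ and fix $\mu\in\Z^s$. We must show that $T^2(A)_\mu=0$. The idea is to keep only those weights on which $\mu$ is negative.

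For $J\subset\{1,\ldots,s\}$, let $S_J$ be the set of simple roots that occur in no $\lambda_i$ with $i\notin J$. Put $Q=P_{S_J}$, and let $F$ be the fibre of $p:Z\to G/Q$ over the base point. Let $A_J=\bigoplus_{a\in\N^J}H^0(F,L^a)$, which is the algebra of a multi-cone for the Levi subgroup of $Q$.

Let $\Omega_J\subset\Spec A$ be the open set on which, for each $i\notin J$, some element of the $i$-th generating module is nonzero. Since $\sum_{i\notin J}\lambda_i$ is ample on $G/Q$, the set $\Omega_J$ is the relative spectrum of $\bigoplus p_*L^a$ over $G/Q$. The sum runs over the $a\in\Z^s$ with $a_J\geq0$, and for these $a$ the higher direct images vanish. Thus
\begin{equation}\label{cohomology}
H^*(\Omega_J,\cO)_a=
\begin{cases}
H^*(Z,L^a)&\text{if }a_J\geq0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $O=\Omega_\emptyset$ is a torus bundle over $Z$. Let $\cE$ be its Atiyah bundle, an extension of $\Theta_Z$ by a trivial bundle.

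From now on, $J=\{j:\mu_j<0\}$. The next two propositions hold for arbitrary lists.

\begin{proposition}\label{spectral}
If $J\neq\emptyset$, there is a spectral sequence
$$
H^r(G/Q,\mathcal T^q)\Rightarrow T^{r+q}(A)_\mu ,
$$
where $\mathcal T^q$ is a homogeneous bundle with fibre $T^q(A_J)_{\mu_J}$. The connected centre of the Levi subgroup of $Q$ acts on this fibre by the character $\lambda(\mu)$.
\end{proposition}

\begin{proof}
By~\eqref{cohomology}, every $a\geq\mu$ is good for $\Omega_J$: either $a\geq0$, or $a_J\not\geq0$ and everything vanishes in degree $a$. The generators of $\LL_A$ have degrees in $\N^s$. By Lemma~\ref{restrict}, we may therefore compute $T^n(A)_\mu$ by the local-to-global spectral sequence on $\Omega_J$.

The affine morphism $\Omega_J\to G/Q$ is locally trivial, with fibre $\Spec A_J\times(\C^*)^{s-|J|}$. Derivations along the base or along the torus do not contribute in degree $\mu$, because $(A_J)_{\mu_J}=0$. So the degree $\mu$ part of the direct image of the $q$-th cotangent cohomology sheaf has the stated fibre. The connected centre acts on $H^0(F,L^a)$ by $\lambda(a)$, hence on this fibre by $\lambda(\mu)$.
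\end{proof}

\begin{proposition}\label{pair}
Let $J=\{i,j\}$. Let $F_i$ and $F_j$ be the images of $F$ under the maps given by $L^{\lambda_i}$ and $L^{\lambda_j}$, and let $\mathcal N$ be the normal bundle of $F$ in $F_i\times F_j$. Then
$$
T^q(A_J)_{(-1,-1)}=H^{q-1}(F,\mathcal N L^{-\lambda_i-\lambda_j}).
$$
\end{proposition}

\begin{proof}
Let $A'$ be the tensor product of the algebras of the cones over $F_i$ and $F_j$. The degree of each generator of $\LL_{A'}$ has a zero coordinate, so $\Ext^*_{A'}(\LL_{A'},A_J)$ vanishes in degree $(-1,-1)$. In this degree, the transitivity triangle thus gives $T^q(A_J)=\Ext^q(\LL_{A_J/A'},A_J)$.

The surjection $A'\to A_J$ is bijective in all degrees that have a zero coordinate. So $\LL_{A_J/A'}$ can be taken with generators in degrees $\geq(1,1)$. By Lemma~\ref{restrict} we may restrict to the torus bundle over $F$. There $\LL_{A_J/A'}$ is the pull-back of $\mathcal N^*[1]$.
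\end{proof}

Now let $\underline\lambda$ be of color type, and put $d=-\sum_{j\in J}\mu_j$. If $d\geq3$, then $T^2(A)_\mu=0$ by Proposition~\ref{spectral} and Lemma~\ref{koszul}. For $d\leq2$ there are three cases.

\smallbreak\noindent\textit{Case 1: $J=\emptyset$; or $J=\{i\}$ with $\lambda_i=\omega_\alpha$ of kind {\rm(b)}, where $d=1$ or $\alpha$ is not ruling.}
The weight of $K_Z^{-1}$ is the sum of all positive roots minus the sum of the positive roots supported in $S^p$. Its coefficients outside $S^p$ are at least $2$, with equality exactly at the ruling roots. So $L^aK_Z^{-1}$ is ample for all $a\geq\mu$, and $L^a$ has no higher cohomology. If $a\geq\mu$ and $a\not\geq0$, then $\lambda(a)_\alpha<0$, so $L^a$ has no sections either. Hence all $a\geq\mu$ are good for $O$, and
$$
T^2(A)_\mu=H^2(Z,\cE L^\mu).
$$
We have $H^2(Z,L^\mu)=0$. Moreover $\Theta_ZL^\mu=\Omega_Z^{\dim Z-1}\otimes K_Z^{-1}L^\mu$ has $H^2=0$, by the Akizuki--Nakano vanishing theorem. So $T^2(A)_\mu=0$.

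\smallbreak\noindent\textit{Case 2: $J=\{i\}$, and $\lambda_i$ is of kind {\rm(a)}, or of kind {\rm(b)} with $\alpha$ ruling and $d=2$.}
Here $A_J$ is a polynomial ring, in one variable for kind (a) and in two for kind (b). If $d=2$, all the $\mathcal T^q$ vanish. If $d=1$, the kind is (a), so $G/Q=Z$, and the only nonzero $\mathcal T^q$ is $\mathcal T^0=L^\mu$. All coefficients of $\lambda(\mu)$ are at least $-1$, so $H^2(Z,L^\mu)=0$.

\smallbreak\noindent\textit{Case 3: $J=\{i\}$ with $\lambda_i$ of kind {\rm(c)}; or $J=\{i,j\}$ and $\mu_J=(-1,-1)$.}
We claim that
\begin{equation}\label{claim}
\mathcal T^0=\mathcal T^2=0\quad\text{and}\quad\mathrm{rank}\,\mathcal T^1\leq1 .
\end{equation}
If $J=\{i\}$, this holds because $\Spec A_J$ is a nondegenerate quadric cone. For $J=\{i,j\}$ we use Proposition~\ref{pair}, and we write $\lambda=\lambda_i+\lambda_j$.

Suppose that $\lambda_i$ is of kind (a). If it shares no root with $\lambda_j$, then $F_i$ is a point and $\mathcal N=0$. Otherwise both weights are of kind (a) and share exactly one root, which is ruling. Then $F$ is the diagonal of $\PP^1\times\PP^1$ and $\mathcal NL^{-\lambda}=\cO_F$. In both cases \eqref{claim} holds.

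Suppose that neither weight is of kind (a), so that no root occurs in both. The variety $F$ is a product of flag varieties of simple groups, and $\mathcal N$ is the sum of corresponding bundles. Consider one factor, writing $F=F'\times F''$, and let $\mathcal N'$ be the bundle on $F'$. Its fibre is the quotient of the simple Lie algebra by the sum of the two parabolic subalgebras defined by $\lambda_i$ and $\lambda_j$. So its weights are the positive roots $\beta$ of this factor that are orthogonal to neither $\lambda_i$ nor $\lambda_j$.

If $\mathcal N'\neq0$, then both weights are nontrivial on $F'$, and Lemma~\ref{roots} applies to the irreducible constituents of $\mathcal N'L^{-\lambda}$. The root $\lambda-\alpha$ in that lemma is orthogonal to $\omega_\alpha$, so it is not a weight of $\mathcal N'$. Hence
$$
H^1(F',\mathcal N'L^{-\lambda})=0,\qquad\dim H^0(F',\mathcal N'L^{-\lambda})\leq1 .
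$$
Next, $H^0(F'',L^{-\lambda})\neq0$ only if $F''$ is a point. Also $H^1(F'',L^{-\lambda})\neq0$ only if $F''$ is a line on which $L^\lambda$ has degree at least $2$. In that event $\lambda_i$ or $\lambda_j$ would be $2\omega_\delta$, with $\delta$ the root of $F''$, and so would be trivial on $F'$. The K\"unneth formula now gives \eqref{claim}.

It remains to show that $H^1(G/Q,\mathcal T^1)=0$ when $\mathcal T^1=L^\chi$ has rank one. By Proposition~\ref{spectral}, $\chi-\lambda(\mu)\in\Q S_J$. If $H^1\neq0$, Lemma~\ref{line} gives a root $\delta\notin S_J$, orthogonal to $S_J$, with
$$
\lambda(\mu)_\delta=\chi_\delta\leq-2 .
$$
But $\delta$ occurs in some $\lambda_k$ with $k\notin J$. So it occurs in at most one $\lambda_l$ with $l\in J$, and this $\lambda_l$ is of kind (a). Then $(\lambda_l)_\delta=1$ and, in the present case, $\mu_l=-1$. Therefore $\lambda(\mu)_\delta\geq-1$, a contradiction. \qed

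\begin{remark}
Theorem~\ref{vanishing} fails for some saturated monoids without scrollar weights, even for the invariant part of $T^2$. Let $Z=\PP^1\times Q^n$, with $Q^n$ a smooth quadric of dimension $n\geq3$, and $L=\cO(1,1)$. The bundles $L^{-1}$ and $L^{-2}$ have no cohomology. By Lemma~\ref{restrict}, the cone over $Z$ has
$$
T^2_{-2}=H^2(Z,\Theta_ZL^{-2})=H^1(\PP^1,\cO(-2))\otimes H^1(Q^n,\Theta(-2))=\C .
$$
This is why Theorem~\ref{smoothness} is proved by descent.
\end{remark}

\subsection{Proof of Theorem~\ref{smoothness}}

Put $A=A_\Gamma$. We first embed $\Gamma$ in a monoid to which Theorem~\ref{vanishing} applies. By a \textsl{block} we mean a set $I(\mu)$, with $\mu\in\Xi$, of one of the following forms:
\begin{itemize}
\item[-] $\{\alpha\}$, where $\alpha$ is ruling and $\alpha^\vee(\Xi)\subset2\Z$;
\item[-] $\{\alpha,\alpha'\}$, where $\alpha,\alpha'$ are ruling and orthogonal, and $\alpha^\vee=\alpha'^\vee$ on $\Xi$.
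\end{itemize}
A block contains every simple root whose coroot agrees on $\Xi$ with the coroot of one of its members. So distinct blocks are disjoint.

Let $\tilde\Xi\supset\Xi$ be the lattice of characters $\chi$ of $P_{S^p}$ such that $\chi_\alpha$ is even for each block $\{\alpha\}$, and $\chi_\alpha=\chi_{\alpha'}$ for each block $\{\alpha,\alpha'\}$. The monoid $\tilde\Gamma=\tilde\Xi\cap\Lambda^+$ is the product of the character group of $T_0$ and a free monoid whose basis is of color type. Hence $\tilde A=A_{\tilde\Gamma}$ has $T^2(\tilde A)=0$. Also $A=\tilde A^H$, where $H=\Hom(\tilde\Xi/\Xi,\C^*)$. We define
$$
\mathcal S=\mathrm{coker}\bigl(T^1(\tilde A)^H\to T^1(A)\bigr).
$$

\begin{proposition}\label{cokernel}
We have $\mathcal S_\mu=0$ unless $\mu$ is scrollar, and $\mathcal S^{G'}=0$.
\end{proposition}

\begin{proof}
Let $O\subset X_0$ be the torus bundle over $Z$ with character group $\Xi$, and $\cE$ its Atiyah bundle. Saturation means that $\cO(O)=A$. By Lemma~\ref{tangent}, $T^1(A)_\mu$ consists of the $\xi\in H^1(Z,\cE L^\mu)$ such that $\xi(f)=0$ in $H^1(Z,L^{\mu+\lambda})$ for all $\lambda\in\Gamma$ and $f\in A_\lambda$. The same holds for $\tilde A$ and $\tilde\cE$. Our map is induced by the surjection $\tilde\cE\to\cE$, whose kernel is a trivial bundle.

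Put $Q=P_{S^p\cup I(\mu)}$, $F=F_\mu$ and $p:Z\to G/Q$. We shall use the following consequence of the Euler sequence. If $\PP^n$ is a fibre of a projection from $Z$ to another flag variety, then $\cE|_{\PP^n}$ has a filtration whose quotients are trivial bundles and $\cO(1)^{n+1}$.

\smallbreak\noindent\textit{Step 1.} Suppose that $\mu_\alpha\geq-1$ for all ruling roots $\alpha$. By Lemma~\ref{line}, $H^1(Z,L^{\mu+\lambda})=0$ for all $\lambda\in\tilde\Gamma$. So our map is $H^1(\tilde\cE L^\mu)\to H^1(\cE L^\mu)$, which is onto if $H^2(Z,L^\mu)=0$.

If $H^2(Z,L^\mu)\neq0$, the Leray spectral sequence shows that $1\leq\dim F\leq2$ and that $L^\mu|_F$ has some cohomology. Our assumption on $\mu$ excludes $\PP^1$ and $\PP^1\times\PP^1$. So $F=\PP^2$ and $L^\mu|_F=\cO(-k)$ with $k\geq3$. Then $\cE L^\mu|_F$ has $H^0=H^1=0$, and $T^1(A)_\mu=0$. In both cases $\mathcal S_\mu=0$.

\smallbreak\noindent\textit{Step 2.} From now on, let $\alpha$ be a ruling root with $\mu_\alpha=-k\leq-2$. The bundle $\cE L^\mu$ has no sections on the lines of the ruling defined by $\alpha$. So $p_*(\cE L^\mu)=0$, and $H^1(Z,\cE L^\mu)=H^0(R^1p_*(\cE L^\mu))$. For dominant $\lambda$, either $p_*L^{\mu+\lambda}=0$ or $\mu+\lambda$ is dominant. In both cases $H^1(Z,L^{\mu+\lambda})$ embeds in $H^0(R^1p_*L^{\mu+\lambda})$. Therefore $T^1(A)_\mu=\Ind_Q^GW$, where
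$$
W=\{\xi\in H^1(F,\cE L^\mu):\ \xi(f)=0\text{ for all }\lambda\in\Gamma,\ f\in A_\lambda\}.
$$
Here $\xi(f)\in H^1(F,L^{\mu+\lambda})$. Define $\tilde W$ likewise. We have $\mathcal S_\mu=0$ if $W=0$ or if $\tilde W\to W$ is bijective. Note also that $(\Ind_Q^GW)^{G'}=W^{Q\cap G'}$.

\smallbreak\noindent\textit{Step 3.} Suppose that $F=\PP^1$, and let $\alpha^\vee(\Xi)=m\Z$ with $m>0$. The lattice $\Xi'=\Xi\cap\alpha^\perp$ contains a weight that is ample on $G/Q$, namely $k\lambda+\lambda_\alpha\mu$ for $\lambda\in\Gamma$ ample on $Z$. It follows that $\alpha^\vee(\Gamma)=m\N$, and that the torus bundle $O'\to G/Q$ with character group $\Xi'$ is quasi-affine. The fibres of $O\to O'$ are copies of $C_m\setminus\{0\}$. We obtain an exact sequence
$$
0\to\mathcal V\to\cE\to p^*\cE'\to0,\qquad\mathcal V|_F=\cO(1)\otimes\C^2,
$$
where $\cE'$ is the Atiyah bundle of $O'$.

The differentials of the functions in the $A_\lambda$, $\lambda\in\Gamma\cap\Xi'$, span the cotangent spaces of $O'$. So $W$ maps to zero in $H^1(F,p^*\cE'\otimes L^\mu)$, and it lies in the subspace $H^1(F,\mathcal VL^\mu)$. The restriction maps $A_\lambda\to H^0(F,L^\lambda)$ are onto. Lemma~\ref{tangent}, applied to $C_m$, therefore gives
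$$
W=T^1(C_m)_{-k/m}.
$$
In the same way $\tilde W=T^1(C_{\tilde m})_{-k/\tilde m}$, where $\tilde m=2$ for $m$ even and $\tilde m=1$ for $m$ odd. The map of punctured cones is \'etale, so $\tilde{\mathcal V}\cong\mathcal V$, and $\tilde W\to W$ is injective.

If $m=1$ then $W=0$, and if $m=2$ then $\tilde W=W$. For $m\geq3$, the module $T^1(C_m)$ is concentrated in degree $-1$ \cite[\S8]{Pi}. So $W=0$ unless $k=m$, in which case $\mu$ is scrollar and
$$
W=H^1(\PP^1,\cO(1-m))\otimes\C^2=S^{m-3}\C^2\otimes\C^2
$$
as an $\mathrm{SL}_2$-module. This has invariants only for $m=4$, and they then form the line $\tilde W=T^1(C_2)_{-2}$. So $\mathcal S_\mu^{G'}=0$.

\smallbreak\noindent\textit{Step 4.} Suppose that $\dim F\geq2$. Then $L^\mu|_F$ has $H^0=H^1=0$, and hence
\begin{equation}\label{cup}
H^1(F,\cE L^\mu)=\{\xi\in H^1(F,\Theta_FL^\mu):\ \xi\cup c_1(L^\chi)=0\text{ for all }\chi\in\Xi\}.
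\end{equation}
The cup products take values in $H^2(F,L^\mu)$. Write $F=F'\times F''$, where $F'$ is the flag variety of the simple factor containing $\alpha$.

If $F'\neq\PP^1$, then $\alpha$ has a neighbor in $I(\mu)$, because $\alpha$ is ruling. Since $k\geq2$, Lemma~\ref{roots} with $\lambda=-\mu$ shows that $\Theta_{F'}L^\mu$ has $H^0=H^1=0$. The same is true of $L^\mu|_{F'}$. So $W=0$ by the K\"unneth formula.

If $F'=\PP^1$, then $H^1(F,\Theta_FL^\mu)$ is the direct sum of
$$
H^1(\cO(-k))\otimes H^0(F'',\Theta L^\mu)\quad\text{and}\quad H^0(\cO(2-k))\otimes H^1(F'',L^\mu).
$$
By Wahl's theorem~\cite{Wa}, $H^0(F'',\Theta L^\mu)\neq0$ only if $(F'',L^{-\mu})$ is $(\PP^n,\cO(1))$ or $(\PP^1,\cO(2))$. The second summand is nonzero only if $F''=\PP^1$. So we may assume that $I(\mu)=\{\alpha,\delta\}$ and that we are in one of the following two situations.

\smallbreak
\textit{First, $F''=\PP^1$ and $\mu_\delta=-l\leq-2$.} The first summand is nonzero only for $l=2$, and the second only for $k=2$. On a nonzero summand, the cup product with $c_1(L^\chi)$ is a fixed isomorphism onto $H^2(F,L^\mu)$, multiplied by $\chi_\delta$ for the first and by $\chi_\alpha$ for the second. So \eqref{cup} is zero unless $k=l=2$ and the image of $\Xi$ in $\mathrm{Pic}\,F$ has rank one. In that case $\{\alpha,\delta\}$ is a block, and the space \eqref{cup} is the same for $\Xi$ and for $\tilde\Xi$. As $H^1(F,\cO(j,j))=0$ for all $j$, this space equals both $W$ and $\tilde W$.

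\smallbreak
\textit{Second, $F''=\PP^n$ and $\mu_\delta=-1$.} The space \eqref{cup} consists of the classes $\sum\eta_i\otimes\partial/\partial y_i$, where $\eta_i\in H^1(\PP^1,\cO(-k))$ and $y_0,\ldots,y_n$ are coordinates on $\PP^n$. The simple factor containing $\delta$ acts irreducibly on the span of the $\partial/\partial y_i$, so $W^{Q\cap G'}=0$. Such a class sends a section $g\otimes h$ of $\cO(\lambda_\alpha,\lambda_\delta)$ to
$$
\sum g\eta_i\otimes\partial h/\partial y_i .
$$
If $\mu$ is not scrollar, some $\lambda\in\Gamma$ has $\lambda_\delta>0$ and $\lambda_\alpha\leq k-2$. Taking $h=y_i^{\lambda_\delta}$, we see that a class in $W$ has $g\eta_i=0$ for all $g$ of degree $\lambda_\alpha$. Then $\eta_i=0$ by Serre duality. So $W=0$.
\end{proof}

Part (i) of the theorem follows from Proposition~\ref{cokernel} and Lemma~\ref{descent}, applied to the preimage $\tilde K$ of $K$ in $G\times\Hom(\tilde\Xi,\C^*)$.

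For part (ii) we use the moduli scheme $\mathrm M_\Gamma$ of $G$-algebra structures on $\bigoplus_{\lambda\in\Gamma}V(\lambda)$ that extend the product of highest weight vectors. The torus $\mathbb T$ acts on it by rescaling the summands, and $X_0$ lies in every orbit closure \cite[Theorem~2.7]{AB}. Its tangent space at $X_0$ is $T^1(A)^G$ \cite[\S2]{AC1}. Its local functor at $X_0$ is smooth over $\Def^G_{X_0}$, because the multiplicative choices of highest weight vectors in a deformation form a torsor under $\mathbb T$.

The same facts hold for $\tilde\Gamma$. So $\mathrm M_{\tilde\Gamma}$ is smooth at the point $\tilde A$, and so is its fixed subscheme $\mathrm M^H_{\tilde\Gamma}$. Taking $H$-invariants gives a torus-equivariant morphism $\mathrm M^H_{\tilde\Gamma}\to\mathrm M_\Gamma$. Its differential at $\tilde A$ is onto, since $\mathcal S^G=0$. So the morphism is smooth there. Its image is stable under $\mathbb T$ and contains a neighborhood of $X_0$, hence is all of $\mathrm M_\Gamma$.

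Thus every affine spherical variety $X$ with weight monoid $\Gamma$ is $\Spec R^H$, for some $G\times H$-algebra $R$ with $\gr R=\tilde A$. If there is no scrollar weight, then $\mathcal S=0$. By Lemma~\ref{rees}, $T^2(R)=0$ and $T^1(R)^H\to T^1(X)$ is onto. By Lemma~\ref{descent}, $X$ is unobstructed. \qed

\end{document}
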